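# A short proof that Fano threefolds with an int-amplified endomorphism are toric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Totaro proved a logarithmic Bott vanishing theorem for varieties with an int-amplified endomorphism of degree invertible in the base field. He deduced that a smooth Fano threefold with such an endomorphism is toric, and proved the same for images of toric threefolds. We give simpler proofs, in every characteristic. The trace on logarithmic forms is obtained as the transpose of pullback, with no analysis of ramification. The two theorems on threefolds follow from one argument, which uses neither the Mori–Mukai list nor the classification of Fano threefolds in positive characteristic.

## 1. Introduction

An endomorphism $\varphi$ of a projective variety is *int-amplified* if $\varphi^*H-H$ is ample for some ample Cartier divisor $H$. It is then finite and surjective. We prove the following results of Totaro [T, Theorems 3.1, 6.1 and 7.2]. Sheaves of forms on normal varieties, and their twists by Weil divisors, are taken to be reflexive.

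**Theorem A.** *Let $X$ be a normal projective variety over a perfect field $k$, with an int-amplified endomorphism $\varphi$ of degree invertible in $k$. Let $0\le E\le D$ be reduced divisors with $\varphi^{-1}(D)\subset D$. Then*
$$H^j\big(X,\Omega^{[i]}_X(\log D)(A-E)\big)=0$$
*for all $i\ge0$, all $j>0$ and every ample Weil divisor $A$.*

**Theorem B.** *Let $X$ be a smooth Fano threefold over an algebraically closed field $k$. Suppose that either*

- *(a) $X$ has an int-amplified endomorphism of degree invertible in $k$, or*
- *(b) $X$ is the image of a proper toric threefold by a morphism of degree invertible in $k$.*

*Then $X$ is toric.*

### Previous work

Kawakami and Totaro [KT] proved Theorem A for $D=0$ and Theorem B for Picard number one. In characteristic zero, B(a) is due to Meng, Zhang and Zhong [MZZ], and B(b) to Achinger, Witaszek and Zdanowicz [AWZ].

To my knowledge, [T] contains the only previous proof of B(a) in all characteristics. It has three stages:

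1. the classification of smooth Fano threefolds into 105 families, by Iskovskikh and Mori–Mukai, extended to characteristic $p$ in [Ta];
2. the determination of the 37 that satisfy Bott vanishing [T2];
3. the elimination of the 19 non-toric ones, using their explicit contractions, log Bott vanishing and a computation on a nodal threefold.

A second proof of B(b), by Kawakami and Takamatsu, is described in [T, §7]. It rests on the classification through [AWZ]. The proof of Theorem A in [T] uses the Garel–Kunz trace, a compatibility theorem of Hübl, and eight cases according to ramification.

### What is new

The contribution is the proofs.

- A duality argument (Lemma 2.1) replaces the eight cases. Wildly ramified divisors need no separate treatment.
- The three stages above are replaced by a direct argument. We show that $X$ is obtained by blowing up curves on $\mathbb P^3$ or on a split $\mathbb P^1$-bundle, and that the centres are invariant under a torus. No threefold of Picard number at least two is looked up in a list.
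- Parts (a) and (b) are special cases of one more general statement, Theorem C in §3.

Several ideas are borrowed. Combining a splitting with Fujita vanishing, and lifting to characteristic zero in Picard number one, come from [KT]. The reduction to primitive threefolds, their conic bundles, and the use of curves of anticanonical degree one go back to Mori and Mukai [MM]. Invariance of exceptional divisors and discriminants is used in [MZZ] and [T]. Restricting twisted forms to prove linearity appears in Matsuzawa–Yoshikawa [MY], for $\mathbb P^n_{\mathbb C}$. Sarkar [Sa] tests $\mathbb P^1$-bundles over $\mathbb P^2$ with twisted 2-forms. We prove the versions of these arguments that we need.

### Quoted results

Besides textbook material, we use three results over an algebraically closed field. All three also underlie the earlier proof.

**(F) Fujita vanishing** [Fu]. Let $H$ be an ample Cartier divisor and $\mathcal F$ a coherent sheaf on a normal projective variety. There is an $m$ such that $H^j(\mathcal F(N))=0$ for all $j>0$ and all Cartier divisors $N$ with $N-mH$ nef. If $\mathcal F$ is reflexive and $s\geq1$ is fixed, the same holds for Weil divisors $N$ with $sN$ Cartier [KT, Lemma 2.6].

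**(M) Extremal rays**, in any characteristic [Mo; Ko, Theorem 1.1]. The closed cone of curves of a smooth Fano threefold $Y$ is polyhedral. Each extremal ray $R$ has a contraction $\pi:Y\to Z$, which contracts exactly the curves with class in $R$.

- If $\pi$ is birational, its exceptional locus is a prime divisor $D$ with $D\cdot R<0$. Either $\pi(D)$ is a point, or $Z$ is smooth and $\pi$ is the blow-up of a smooth curve.
- If $\dim Z=2$, then $Z$ is smooth, $\pi$ is flat, and its fibres are plane conics.

**(I) Iskovskikh's degree bounds**, in characteristic zero [IP, Table 12.2]. Let $Y$ be a smooth Fano threefold of Picard number one, with ample generator $H$ and $-K_Y=rH$. Then $1\le r\le4$, and $H^3\le22,\,5,\,2$ for $r=1,2,3$ respectively.

**Conventions.** Unless stated otherwise, $k$ is algebraically closed. A *contraction* is a morphism $\pi:X\to Z$ of normal projective varieties with $\pi_*\mathcal O_X=\mathcal O_Z$. Curves are irreducible, closed subsets are reduced, and $\mathbb P(V)$ parametrizes quotients.

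## 2. Log Bott vanishing

**Lemma 2.1.** *Let $f:X'\to X$ be a finite surjective morphism of normal varieties, of degree invertible in $k$. Let $0\le E\le D$ be reduced divisors on $X$, with reduced preimages $E'\le D'$, and let $A$ be a Weil divisor. Then $\Omega_X^{[i]}(\log D)(A-E)$ is a direct summand of $f_*\big(\Omega_{X'}^{[i]}(\log D')(f^*A-E')\big)$.*

*Proof.* The sheaves are reflexive, so we may remove a subset of codimension at least two from $X$ and assume that $X,X',D,D'$ are smooth. By the projection formula we may then assume $A=0$. Put $n=\dim X$ and
$$\mathcal F=\Omega^i_X(\log D)(-E),\qquad \mathcal G=\Omega_X^{n-i}(\log D)(-(D-E)).$$
Define $\mathcal F',\mathcal G'$ on $X'$ in the same way. Pullback preserves logarithmic poles and vanishing along divisors, so it maps $\mathcal F$ to $\mathcal F'$ and $\mathcal G$ to $\mathcal G'$. The wedge product is a perfect pairing
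$$\mathcal F\otimes\mathcal G\to\Omega^n_X(\log D)(-D)=\omega_X,$$
and likewise on $X'$.

The extension $K'/K$ of function fields is separable, so $\Omega^\bullet_{K'}=K'\otimes_K\Omega^\bullet_K$. Set $\operatorname{Tr}=\operatorname{Tr}_{K'/K}\otimes1$. In top degree this is the classical trace $f_*\omega_{X'}\to\omega_X$, which preserves regularity because the Jacobian determinant generates the different [Ku, §10].

For local sections $\alpha$ of $f_*\mathcal F'$ and $\beta$ of $\mathcal G$, the form
$$\operatorname{Tr}(\alpha)\wedge\beta=\operatorname{Tr}(\alpha\wedge f^*\beta)$$
is therefore regular. As the pairing is perfect, $\operatorname{Tr}(\alpha)$ is a section of $\mathcal F$. So $\operatorname{Tr}/\deg f$ splits the pullback $\mathcal F\to f_*\mathcal F'$. ∎

We record two facts about an int-amplified endomorphism $\varphi$ of a normal projective variety.

**(2.2)** *If $\Sigma$ is a reduced divisor with $\varphi^{-1}(\Sigma)\subset\Sigma$, then $\varphi^{-1}$ permutes the components of $\Sigma$.* Indeed, the preimages of distinct components are nonempty divisors with no common component.

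**(2.3)** *If $A$ is ample, then (F) applies to $N=(\varphi^e)^*A$ for $e\gg0$.* Indeed, choose an ample Cartier divisor $H$ and rational numbers $c>1$, $\delta>0$ with $\varphi^*H-cH$ and $A-\delta H$ ample. Then $N-\delta c^eH$ is nef. Also $sN$ is Cartier if $sA$ is.

*Proof of Theorem A.* Extend $k$ to its algebraic closure, replace $\varphi$ by an iterate, and work on each connected component. By (2.2) we may assume $\varphi^{-1}(D)=D$ and $\varphi^{-1}(E)=E$. By Lemma 2.1, the group in question is a summand of
$$H^j\big(X,\Omega^{[i]}_X(\log D)((\varphi^e)^*A-E)\big)$$
for every $e$. This vanishes for $e\gg0$ by (2.3). ∎

## 3. Good covers

A *good cover* of a normal projective variety $X$ is a finite surjection $f:X'\to X$, together with an int-amplified endomorphism $\varphi$ of $X'$, such that:

- $X'$ is normal and projective, and $\overline{NE}(X')$ is polyhedral;
- $\deg f$ and $\deg\varphi$ are invertible in $k$.

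We freely replace $\varphi$ by an iterate.

**Theorem C.** *A smooth Fano threefold with a good cover is toric.*

This implies Theorem B. In case (a), take $f=\mathrm{id}$. In case (b), let $f:X'\to X$ be the finite part of the Stein factorization. Then $X'$ is a projective toric variety, being Proj of the section ring of a globally generated line bundle on a proper toric variety. Take for $\varphi$ the $\ell$-th power map, with $\ell\ge2$ invertible in $k$.

In the rest of this section $X$ has a good cover and $\pi:X\to Z$ is a contraction. Let $X'\xrightarrow{\pi'}Z'\xrightarrow{g}Z$ be the Stein factorization of $\pi f$.

**Lemma 3.1.** *After iterating $\varphi$, there is an endomorphism $\psi$ of $Z'$ with $\pi'\varphi=\psi\pi'$, and $(g,\psi)$ is a good cover of $Z$.*

*Proof.* Every curve on $X'$ is the image of a curve under $\varphi$, so $\varphi_*$ is an automorphism of $\overline{NE}(X')$. After iterating, it acts on each extremal ray by a scalar. These scalars exceed 1 because $\varphi^*H-H$ is ample for some ample $H$.

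In particular $\varphi_*$ preserves every face. So $\pi'\varphi$ contracts the fibres of $\pi'$, and factors as $\psi\pi'$. The cone $\overline{NE}(Z')=\pi'_*\overline{NE}(X')$ is spanned by finitely many eigenvectors of $\psi_*$ with eigenvalues greater than 1. By Kleiman's criterion, $\psi$ is int-amplified.

Since $k(Z)$ is algebraically closed in $k(X)$, an element of $k(Z')$ has the same minimal polynomial over $k(Z)$ as over $k(X)$. Hence $k(Z')/k(Z)$ is separable, and a primitive element shows that $\deg g$ divides $\deg f$. Likewise $\deg\psi$ divides $\deg\varphi$. ∎

Call a reduced divisor $D$ on $X$ *special* if $D'=f^{-1}(D)$ satisfies $\varphi^{-e}(D')=D'$ for some $e\ge1$. Finite unions of special divisors are special.

**Lemma 3.2.**

1. *If $\pi$ is birational, every $\pi$-exceptional prime divisor is special.*
2. *If $Z$ is a surface, and the fibre of $\pi$ over a general point of a curve $B\subset Z$ is reducible, then $B$ is special on $Z$.*

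*Proof.* (1) Let $\Sigma$ be the union of the $\pi'$-exceptional divisors. Since $g$ and $\psi$ are finite, $\Sigma$ contains the preimage of each $\pi$-exceptional divisor, and $\varphi^{-1}(\Sigma)\subset\Sigma$. Apply (2.2).

(2) Away from finitely many points of $Z$, the map $\pi$ is flat. There $X\times_ZZ'$ is flat over $Z'$ with irreducible generic fibre, so it is irreducible. The finite map from $X'$ to it is then surjective, by dimension. Thus for all but finitely many $z'\in Z'$, the fibre of $\pi'$ over $z'$ maps onto the fibre of $\pi$ over $g(z')$. The same argument applies to $(\varphi,\psi)$ in place of $(f,g)$.

Let $\Sigma\subset Z'$ be the union of the finitely many curves over whose general point the fibre of $\pi'$ is reducible. We get $g^{-1}(B)\subset\Sigma$ and $\psi^{-1}(\Sigma)\subset\Sigma$. Apply (2.2). ∎

A *line* in $\mathbb P^n$ or $\mathbb P^1\times\mathbb P^1$ will mean a curve of degree one for $H=\mathcal O(1)$ or $H=\mathcal O(1,1)$, respectively. On these varieties $H^0(\Omega^1\otimes H)=0$.

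**Proposition 3.3.** *Suppose $X$ and $Z$ are smooth. Let $A$ be an ample line bundle on $Z$ and $D$ a special divisor on $X$.*

1. *(Bott vanishing) $H^j(Z,\Omega^i_Z\otimes A)=0$ for all $i\geq 0$ and $j>0$.*
2. *The restriction $H^0(Z,A)\to H^0(\pi(D),A)$ is surjective.*
3. *Suppose that $\pi_*\Omega^1_X=\Omega^1_Z$, and that $D$ is prime and maps separably onto a smooth curve $C$. Then*
$$H^0(Z,\Omega^1_Z\otimes A)\to H^0(C,\omega_C\otimes A)$$
*is surjective. If $Z$ is $\mathbb P^n$ or $\mathbb P^1\times\mathbb P^1$, then $C$ is a line.*

The condition $\pi_*\Omega^1_X=\Omega^1_Z$ holds for birational morphisms of smooth projective varieties, for $\mathbb P^1$-bundles, and for their composites.

*Proof.* Let $\mathcal F=\Omega^{[i]}_X(\log D)(-D)$ and $\mathcal F'=\Omega^{[i]}_{X'}(\log D')(-D')$. We may assume $\varphi^{-1}(D')=D'$. By Lemma 2.1, $\mathcal F$ is a summand of $(f\varphi^e)_*\mathcal F'$. So $\pi_*\mathcal F$ is a summand of $(g\psi^e)_*\pi'_*\mathcal F'$. For $j>0$ and $e\gg0$, (2.3) gives
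$$H^j(Z,\pi_*\mathcal F\otimes A)\hookrightarrow H^j\big(Z',\pi'_*\mathcal F'\otimes(\psi^e)^*g^*A\big)=0.$$

For (1), apply this to the identity of $Z$ and the zero divisor, using Lemma 3.1. For (2), take $i=0$, so that $\pi_*\mathcal F$ is the ideal sheaf of $\pi(D)$.

For (3), take $i=1$. Then $\mathcal F$ consists of the regular 1-forms whose pullback to the smooth locus of $D$ is zero. By the hypotheses, $\pi_*\mathcal F$ is the kernel of the surjection $\Omega^1_Z\to\omega_C$. This gives the surjectivity on sections. For the last assertion, take $A=H$. Then $0=h^0(\omega_C\otimes H)=g(C)-1+H\cdot C$, so $H\cdot C=1$. ∎

From now on, good covers enter only through these three statements.

## 4. Primitive threefolds

A smooth Fano threefold is *primitive* if it is not the blow-up of a smooth Fano threefold along a smooth curve.

**Proposition 4.1.** *Let $Y$ be a primitive Fano threefold with a good cover. Then either $Y\cong\mathbb P^3$, or $Y\cong\mathbb P_S(\mathcal O\oplus L)$, where $S$ is $\mathbb P^2$ or $\mathbb P^1\times\mathbb P^1$ and $L$ is trivial or ample.*

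### Picard number one

In characteristic zero, with the notation of (I), Riemann–Roch and $c_1c_2=24$ give
$$\begin{aligned}\chi(\Omega_Y^2\otimes H)&=\tfrac12H^3-\tfrac14c_1H^2+\tfrac14(c_1^2-3c_2)H+\chi(\Omega^2_Y)\\&=\frac{r^2-r+2}{4}H^3-\frac{18}{r}+1-h^{2,1}.\end{aligned}$$
For $r=1,2,3$ this is at most $-6,-3,-1$, by (I). It is nonnegative by Bott vanishing, so $r=4$.

In characteristic $p$ we have $H^2(T_Y)=H^2(\Omega^2_Y(-K_Y))=0$. So $Y$ lifts formally to the Witt vectors, and the lift is projective because $-K_Y$ is ample. Its geometric generic fibre is a Fano threefold of Picard number one. The ample generator specializes to a line bundle $H$ on $Y$ with $rH=-K_Y$, and Euler characteristics are preserved. So again $r=4$.

A smooth Fano threefold with $-K_Y=4H$ that satisfies Kodaira vanishing is $\mathbb P^3$. This is the Kobayashi–Ochiai criterion; see [KT, §3.2] for characteristic $p$. Kodaira vanishing is a case of Bott vanishing, so $Y\cong\mathbb P^3$.

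### Picard number at least two

Call a prime divisor *extremal* if it is the exceptional divisor of an extremal ray. A prime divisor that is not nef is negative on some extremal ray, so it is extremal by (M).

**Step 1. If $D$ is extremal, then $D\cdot\Gamma<0$ for every curve $\Gamma\subset D$. Distinct extremal divisors are disjoint.**

We claim that every curve in $D$ lies in the cone spanned by the rays with exceptional divisor $D$. Let $R$ be such a ray. The claim is clear if $R$ contracts $D$ to a point.

Otherwise $R$ defines the blow-up $Y\to Y_1$ of a smooth curve, and $Y_1$ is not Fano. So the pullback $-K_Y+D$ of $-K_{Y_1}$ is nonpositive on some extremal ray $R'\ne R$. Then $D\cdot R'<0$, so $R'$ also has exceptional divisor $D$, and gives a second ruling of $D$. Since $D$ has Picard number two, the fibres of its two rulings span its cone of curves. This proves the claim.

On each of these rays $D$ is negative. Every other prime divisor is nonnegative on them, because the curves of the ray cover $D$. The same signs therefore hold on every curve in $D$. Two distinct extremal divisors that meet would share a curve, which contradicts these signs.

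**Step 2. Some extremal ray $R$ defines a conic bundle $\pi:Y\to S$.**

If there is an extremal divisor $D$, choose $R$ with $D\cdot R>0$. By Step 1, its contraction is not birational and is finite on $D$. So its target is a surface.

If there is no extremal divisor, take two distinct extremal rays. Neither contraction is birational or constant. If the first maps onto a curve, then the second is finite on the fibres of the first, and so maps onto a surface.

**Step 3. The fibres of $\pi$ are reduced.**

Bott vanishing gives $H^1(Y,T_Y\otimes\pi^*A)=0$ for every ample $A$ on $S$. Taking $A$ sufficiently ample, we get $R^1\pi_*T_Y=0$. The fibres have dimension one, so $R^1\pi_*$ vanishes on every quotient of $T_Y$.

Suppose a fibre is a double line with support $\ell$. The ideal of $\ell$ in that fibre is $\mathcal O_\ell(-1)$, and it is a quotient of the conormal bundle $N_\ell^*$. Also $\deg N_\ell=-K_Y\cdot\ell-2=-1$. So $N_\ell$, and hence $T_Y$, has the quotient $\mathcal O_\ell(-2)$. This has nonzero $H^1$, a contradiction.

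Each singular fibre is thus a pair of distinct lines. At its node, $Y$ is formally given by $xy=t$ for a function $t$ on $S$. Since $Y$ is smooth, $t$ is part of a coordinate system. Consequently the discriminant $\Delta\subset S$ is a smooth divisor, possibly empty, and the lines in the singular fibres form an étale double cover of $\Delta$.

**Step 4. $S$ is $\mathbb P^2$ or $\mathbb P^1\times\mathbb P^1$.**

Let $B\subset S$ be a general very ample curve. Then $T=\pi^{-1}(B)$ is a smooth surface with general fibre $\mathbb P^1$ over $B$, so
$$K_Y^2\cdot T-4B^2=K_T^2\le8(1-g(B))=-4K_S\cdot B-4B^2.$$
Hence $K_S\cdot B<0$. Also $H^1(\mathcal O_S)\subset H^1(\mathcal O_Y)=0$ by Bott vanishing. By Castelnuovo's criterion, $S$ is rational.

It remains to exclude a curve $B\subset S$ with $B^2<0$. For such a curve, some component $D$ of $\pi^*B$ is not nef, and so is extremal. It contains a curve contracted by $\pi$, so $D\cdot R<0$ by Step 1. This is impossible, because $D$ misses a general fibre.

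**Step 5. $Y=\mathbb P(V)$ for a vector bundle $V$ of rank two.**

Let $B$ be a component of $\Delta$. It is special by Lemma 3.2(2). By Proposition 3.3(3), applied to the identity of $S$, it is a line. The étale double cover of $B\cong\mathbb P^1$ is trivial, so $\pi^{-1}(B)$ has two components $T_1,T_2$.

The divisor $T_1$ is positive on the fibres of $T_2\to B$ and zero on a general fibre of $\pi$. But both classes lie in $R$. So $\Delta$ is empty. Since $\operatorname{Br}(S)=0$, the smooth conic bundle $\pi$ is a projectivized vector bundle.

**Step 6. Splitting over $\mathbb P^2$.**

Twist $V$ so that $V(1)$ is ample and $V$ is not. For $m\ge1$, tensor the sequence
$$0\to\pi^*\omega_S\to\Omega^2_Y\to\pi^*\Omega^1_S\otimes\omega_{Y/S}\to0$$
with the ample line bundle $\mathcal O_{\mathbb P(V)}(1)\otimes\pi^*\mathcal O(m)$. The last term then has degree $-1$ on the fibres, and so has no cohomology. Bott vanishing gives
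$$H^j(\mathbb P^2,V(t))=0\qquad(j>0,\ t\ge-2).$$
Thus $V$ is 0-regular in the sense of Castelnuovo and Mumford, and hence globally generated.

If $H^2(V(-3))$ were zero, $V(-1)$ would also be 0-regular and globally generated, so $V$ would be ample. By Serre duality there is therefore a nonzero map $V\to\mathcal O$. It is nonzero on some global section, so it splits. Thus $V\cong\mathcal O\oplus\mathcal O(a)$ with $a\ge0$.

**Step 7. Splitting over $\mathbb P^1\times\mathbb P^1$.**

The preimage of a line $B$ is a Hirzebruch surface $\mathbb F_a$, which is del Pezzo by adjunction. So $a\in\{0,1\}$. Since $a\equiv\deg V|_B \pmod 2$, it is constant in each of the two families of lines. If $a=0$ for both families, a twist of $V$ is trivial on all lines, and hence trivial.

Otherwise, twist $V$ so that it restricts to $\mathcal O\oplus\mathcal O(-1)$ on the fibres of one projection $q:S\to\mathbb P^1$. By base change, $M=q^*q_*V$ is a line subbundle of $V$. The quotient $N=V/M$ defines a section of $\pi$ that meets each of these surfaces $\mathbb F_1$ in its $(-1)$-curve.

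This section is not nef, so it is extremal. By Step 1, its conormal bundle $L=M\otimes N^{-1}$ is positive on all lines, and hence ample. Then $\operatorname{Ext}^1(N,M)=H^1(S,L)=0$, so $V\cong N\otimes(\mathcal O\oplus L)$.

This proves Proposition 4.1. ∎

## 5. Proof of Theorem C

Let $X$ be a smooth Fano threefold with a good cover. There is a morphism $\sigma:X\to Y$ to a primitive Fano threefold that is a composite of blow-ups of smooth curves, with all intermediate threefolds Fano. By Lemma 3.1, Proposition 4.1 applies to $Y$.

In this section the *degree* of a curve on a threefold is its anticanonical degree.

**Lemma 5.1.** *There are disjoint smooth curves $C_i\subset Y$ and a finite set $Q\subset\bigcup C_i$ such that $X$ is obtained by blowing up the $C_i$, and then the fibres over the points of $Q$.*

*Proof.* Suppose an intermediate threefold has this form, and let $C$ be the next centre. It meets no other curve of degree one, since the strict transform of that curve would have degree at most zero. If $C$ misses the exceptional locus, add it to the $C_i$.

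The fibre over a point of $C_i\setminus Q$ is a curve of degree one. If $C$ meets it, then $C$ equals it, and we add that point to $Q$.

The fibre over a point of $C_i\cap Q$ is a surface $G$ ruled by curves of degree one. The strict transform of the exceptional divisor over $C_i$ cuts $G$ in a section. This section also has degree one, being a fibre of that divisor over $C_i$. If $C$ met $G$, it would be a fibre of the ruling of $G$, and so would meet this section. This is impossible. ∎

Blowing up an invariant smooth centre preserves a toric structure. So **it suffices to find a toric structure on $Y$ for which the $C_i$ and the points of $Q$ are invariant.** Call these curves and points the *centres*. Each is the image of a $\sigma$-exceptional prime divisor, which is special by Lemma 3.2(1). The divisor over $C_i$ is a $\mathbb P^1$-bundle over $C_i$, so it maps separably onto $C_i$.

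**Lemma 5.2.** *Let $X\to\mathbb P^n$ be a contraction. Consider finitely many points and pairwise disjoint lines in $\mathbb P^n$, each the image of a special divisor. In suitable coordinates they are all coordinate subspaces.*

*Proof.* Use Proposition 3.3(2) with $A=\mathcal O(1)$. Applied to the whole union, it shows that the lines and the points outside them are linearly independent subspaces. Applied to the given points on one line, it shows that there are at most two of them. ∎

If $Y=\mathbb P^3$, the $C_i$ are lines by Proposition 3.3(3), and Lemma 5.2 finishes the proof.

Now let $\pi:Y=\mathbb P_S(\mathcal O\oplus L)\to S$ be as in Proposition 4.1. Let $S_0$ be the section given by the quotient $\mathcal O\oplus L\to\mathcal O$, so that $Y\setminus S_0$ is the total space of $L$. Call $C_i$ *horizontal* if it is not a fibre of $\pi$. Let $W$ be the union of $Q$ and the horizontal $C_i$.

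**Step 1. $\pi$ embeds $W$ in $S$.**

It suffices to show that each fibre $F$ meets $W$ in a scheme of length at most one. If $F$ is not a centre, its strict transform on $X$ has degree at most $2-\operatorname{length}(F\cap W)$.

If $F$ is a centre, the exceptional divisor over it is $F\times\mathbb P^1$. A curve $F\times\{t\}$ has degree two before the fibres over $Q$ are blown up, and degree $2-\#(F\cap Q)$ afterwards. Here $F\cap W=F\cap Q$.

In both cases the degree on $X$ is positive, which gives the bound.

**Step 2. The images of the centres are invariant for a toric structure on $S$.**

By Step 1 and Proposition 3.3(3) for $X\to S$, the horizontal $C_i$ map isomorphically onto disjoint lines. The other centres map to points. If $S=\mathbb P^2$, apply Lemma 5.2. If $S=\mathbb P^1\times\mathbb P^1$, apply it to each projection $X\to\mathbb P^1$ and to those centres whose image there is a point.

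**Step 3. Each horizontal centre $C$ lies in $S_0$ or is disjoint from it.**

Let $H$ be $\mathcal O(1)$ or $\mathcal O(1,1)$ on $S$, and consider the ample line bundle
$$A=\mathcal O_{\mathbb P(\mathcal O\oplus L)}(1)\otimes\pi^*H=\mathcal O_Y(S_0)\otimes\pi^*(L\otimes H).$$
Since $\omega_{Y/S}\otimes A$ has degree $-1$ on the fibres,
$$H^0(Y,\Omega^1_Y\otimes A)=H^0(S,\Omega^1_S\otimes H)\oplus H^0(S,\Omega^1_S\otimes H\otimes L).$$
The first summand is zero, and the sections in the second vanish at every point of $S_0$. By Proposition 3.3(3) for $\sigma$, every section of $\omega_C\otimes A$ vanishes on $C\cap S_0$.

Suppose $C$ meets $S_0$ without lying in it. Then $A\cdot C\ge S_0\cdot C+\pi^*H\cdot C\ge2$. As $C\cong\mathbb P^1$, the bundle $\omega_C\otimes A$ is globally generated, a contradiction.

**Step 4. $W$ lies in the union of two disjoint sections of $\pi$.**

If $L$ is trivial, Step 3 applies to every section $S\times\{t\}$ of $Y=S\times\mathbb P^1$. So $W$ has finite image in $\mathbb P^1$. This image has at most two points, by Lemma 5.2.

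Suppose $L$ is ample. By Step 3, $W^\circ=W\setminus S_0$ is a closed subset of $Y$ and a union of centres. By Step 1, it is the graph of a section of $L$ over $\pi(W^\circ)$. By Proposition 3.3(2), this section extends to $S$. The graph of the extension contains $W^\circ$ and is disjoint from $S_0$.

**Conclusion.** An automorphism of $Y$ over $S$ carries these two sections to the two standard sections of $\mathbb P(\mathcal O\oplus L)$. So they form, together with the preimage of the toric boundary of $S$ from Step 2, the boundary of a toric structure on $Y$.

Every centre is either the fibre over a fixed point of $S$, or the intersection of one of the two sections with the preimage of an invariant point or line. All the centres are therefore invariant, and $X$ is toric. This proves Theorem C, and hence Theorem B. ∎
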